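# Short Proofs for Partial MDS Codes with Local and Global Regeneration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holzbaur, Puchinger, Yaakobi, and Wachter-Zeh showed that partial MDS (PMDS) array codes can be made bandwidth-optimal either for repair inside a local group or for repair across groups. We give short, self-contained proofs of both existence results for all valid parameters, with no increase in field size or subpacketization. For global repair, the rows of the array are indexed by an affine space of linear maps, so that the rows to be repaired together are found by translation. This also reduces the field size and the subpacketization, and it works for any number of helpers. Finally, we show that shortening a single scalar PMDS code gives local and global regeneration simultaneously.

## I. Introduction

Replacing a failed node in a coded storage system has two costs: the number of nodes contacted and the amount of data they send. *Partial MDS* (PMDS) codes [2] address the first. Their $\mu n$ nodes form $\mu$ local groups of size $n$, and they correct $r$ erasures per group together with $s$ further erasures anywhere. *Minimum storage regenerating* (MSR) codes [3] address the second. They are MDS array codes that rebuild a node with the least possible download.

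A PMDS code contains two kinds of MDS codes: the local codes, and the codes left after deleting $r$ nodes from every group. It is called *locally MSR* if the former are MSR codes and *globally MSR* if the latter are. Locally MSR PMDS codes over very large fields follow from [4], [5]. The main result of Holzbaur *et al.* [1] is that, for all valid parameters, there are locally MSR PMDS codes over much smaller fields, and there are globally MSR PMDS codes.

For local regeneration, [1] combines the MSR codes of Ye and Barg [6] with four families of scalar PMDS codes [4], [7]–[9], two of which must first be generalized. For global regeneration, it introduces a Gabidulin analog of Ye–Barg codes, determines how puncturing transforms their code locators, and takes one row for each ordered basis of each subspace in a suitable family.

Scalar PMDS codes over smaller fields were subsequently given in [10], [11]. For $s\in\{2,3\}$, Li *et al.* [12] reduced the field size for local regeneration and traded bandwidth for subpacketization. We know of no later proof of the global result.

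### A. Contributions and Outline

We reprove both parts of the main result of [1]. Throughout, $k=n-r$. Apart from elementary algebra, we use only the existence of extended Reed–Solomon codes and the cut-set bound, which certifies that our repair schemes are optimal.

Section II proves three short lemmas. The ideas in them are known and are credited where they appear.

Section III derives the locally MSR codes. Each case consists of writing down one linear map and applying the Vandermonde determinant. The maps come from [4], [7], [10], [11], and the layout of the array is that of [1].

Section IV contains the main simplification. We describe the global checks by a linear map on the product of the local codes, which makes no reference to a puncturing pattern. Adding a multiple of the $v$-th coordinate function to this map changes only the $v$-th parity-check column, whichever positions are punctured. This gives globally MSR PMDS codes with

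$$\text{field size } q^{\mu k+s-1},\qquad \text{subpacketization } s\,q^{\mu k(s-1)}$$

for every prime power $q\ge n-1$. The corresponding exponents in [1] are $\mu(k+s-1)$ and about $\mu k(k+s-1)$. A second construction, not needed for the results of [1], has polynomial field size for fixed $s$. We have not found either construction in the literature.

Section V checks that our parameters are at least as good as those of [1] in every case. Statement numbers of [1] refer to its arXiv version.

## II. Preliminaries

### A. Notation

Let $[a,b]=\{a,\dots,b\}$ and $[b]=[1,b]$. We work with fields $K=\mathbb F_q\subseteq F=\mathbb F_{q^M}$, and $\gamma$ is a primitive element of $F$. The restriction of a code $\mathcal C$ to a set $I$ of positions is $\mathcal C|_I$.

The $F$-span of a linear code $L$ over $K$ is $\langle L\rangle_F$. The two codes have a common generator matrix. Hence $\langle L\rangle_F$ is MDS if $L$ is, and every $K$-linear map $L\to F^s$ extends uniquely to an $F$-linear map on $\langle L\rangle_F$.

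### B. Definitions

An *array code* with *subpacketization* $\ell$ is a subspace of $F^{\ell\times\nu}$. Its columns are the nodes, and it is *scalar* if $\ell=1$. It is a $[\nu,\kappa]$ *MDS* code if restriction to any $\kappa$ nodes is a bijection onto $F^{\ell\times\kappa}$.

**Definition 1 (MSR codes).** Let $b\in[\nu-\kappa]$ and $d=\kappa+b-1$. A $[\nu,\kappa]$ MDS array code is *$d$-MSR* if every node can be recovered from any $d$ other nodes by downloading $d\ell/b$ symbols in total. By the cut-set bound [3], no smaller download suffices. For $d=\nu-1$ we say *MSR*.

The parameters $(\mu,n,r,s)$ are *valid* if $\mu\ge2$, $1\le r<n$, and $1\le s\le(\mu-1)k$. We assume this throughout. The $\mu n$ positions are partitioned into groups $W_0,\dots,W_{\mu-1}$, each identified with $[n]$. A *transversal* is a set $I$ containing exactly $k$ positions of each group.

**Definition 2 (PMDS and SD codes).** An array code $\mathcal C$ of dimension $(\mu k-s)\ell$ is *PMDS* if

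- every local code $\mathcal C|_{W_i}$ is an $[n,k]$ MDS code, and
- $\mathcal C|_I$ is a $[\mu k,\mu k-s]$ MDS code for every transversal $I$.

It is a *sector-disk* (SD) code if the second condition is imposed only on transversals that use the same positions in all groups. The code is *locally $d$-MSR* if all $\mathcal C|_{W_i}$ are $d$-MSR, and *globally $d$-MSR* if all $\mathcal C|_I$ are.

**Remark 1.** For a scalar code, it suffices to check the second condition and that each $\mathcal C|_{W_i}$ is *contained* in an $[n,k]$ MDS code. Containment makes restriction to $I$ injective, so $\dim\mathcal C=\mu k-s$. The containment is then an equality, because the $k\le\mu k-s$ symbols in $I\cap W_i$ take all values.

The *stack* of scalar codes $\mathcal C_a$, $a\in A$, is the array code with $\ell=|A|$ whose row $a$ is an arbitrary word of $\mathcal C_a$. Stacking commutes with restriction, so a stack of MDS, PMDS, or SD codes with equal parameters is again such a code.

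### C. Ye–Barg Repair

The following is the repair argument of [6], stated for arbitrary parity-check columns.

**Lemma 1.** *Let $\mathcal C$ be a stack of $[\nu,\nu-\rho]$ MDS codes, and let $b\in[\rho]$. Suppose that for every position $v$ the rows can be partitioned into bundles of $b$ rows such that*

1. *the $b$ codes of a bundle have $\rho\times\nu$ parity-check matrices with common columns $\mathbf p_w$ for $w\ne v$ and with columns $\mathbf p_{v,1},\dots,\mathbf p_{v,b}$ at $v$;*
2. *any $\rho$ of these $\nu-1+b$ columns are linearly independent.*

*Then $\mathcal C$ is $d$-MSR for $d=\nu-\rho+b-1$.*

*Proof.* Let node $v$ fail, and let $c^{1},\dots,c^{b}$ be the rows of a codeword in one bundle. Adding their parity checks gives

$$\sum_{u=1}^b c^{u}_v\,\mathbf p_{v,u}+\sum_{w\ne v}\Big(\sum_{u=1}^b c^{u}_w\Big)\mathbf p_w=0 .$$

Each helper $w$ sends its inner sum. The remaining unknowns are the $b$ lost symbols and the sums of the $\nu-1-d=\rho-b$ other nodes. Their $\rho$ columns are independent, so they are determined. Over all bundles, each helper sends $\ell/b$ symbols. ∎

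### D. A Criterion for Scalar PMDS Codes

We eliminate the local parities in the usual way (cf. [9]). Let $L\subseteq K^n$ be an $[n,k]$ MDS code, and let $\mathcal L=L^\mu\subseteq K^{\mu n}$. For a $K$-linear map $\Phi:\mathcal L\to F^s$, extended $F$-linearly, put

$$\mathcal C(L,\Phi)=\{c\in\langle\mathcal L\rangle_F:\ \Phi(c)=0\}.$$

Given a transversal $I$ and $w\in I$, let $g_w\in\mathcal L$ be the unique word that is $1$ at $w$ and $0$ on the rest of $I$. The $g_w$ form a basis of $\mathcal L$. The support of $g_w$ consists of $w$ and the $r$ positions of its group outside $I$.

**Lemma 2.** *The code $\mathcal C(L,\Phi)|_I$ has parity-check matrix $(\Phi(g_w))_{w\in I}$. If any $s$ of these columns are linearly independent for every transversal $I$, then $\mathcal C(L,\Phi)$ is a PMDS code with all local codes equal to $\langle L\rangle_F$. The same holds for SD codes and their transversals.*

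*Proof.* The words of $\langle\mathcal L\rangle_F$ are $c=\sum_{w\in I}c_wg_w$ with arbitrary $c_w\in F$, and $\Phi(c)=\sum_{w\in I}c_w\Phi(g_w)$. Now apply Remark 1. ∎

### E. Moore Matrices

For $i\in[0,q-2]$ and $\beta\in F$, define

$$T_i\beta=\gamma^i\beta^q,\qquad \mathbf h_i(\beta)=(\beta,T_i\beta,\dots,T_i^{s-1}\beta)^\top .$$

Both maps are $K$-linear, and $T_i$ is bijective. The next lemma underlies linearized Reed–Solomon codes [13], [14]. If all $i_j$ are $0$, it is the classical nonsingularity of Moore matrices, and only this case is used in Section IV-A.

**Lemma 3.** *Let $i_1,\dots,i_s\in[0,q-2]$ and $\beta_1,\dots,\beta_s\in F$. Suppose that, for each $i$, the $\beta_j$ with $i_j=i$ are linearly independent over $K$. Then the vectors $\mathbf h_{i_j}(\beta_j)$ are linearly independent over $F$.*

*Proof.* We use induction on $s$, the case $s=1$ being clear. Suppose that $\sum_j\lambda_jT_{i_j}^t\beta_j=0$ for $t\in[0,s-1]$, where after reordering and scaling $\lambda_1=1$. Apply $T_{i_1}$ to equation $t$ and subtract equation $t+1$:

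$$\sum_{j\ge2}\big(\gamma^{i_1-i_j}\lambda_j^q-\lambda_j\big)\,T_{i_j}^t(T_{i_j}\beta_j)=0,\qquad t\in[0,s-2].$$

The elements $T_{i_j}\beta_j$ again satisfy the hypothesis, so all these coefficients vanish by induction. Thus $\lambda_j\ne0$ implies $\lambda_j^{q-1}=\gamma^{i_j-i_1}$. Since $q-1$ divides the order of $\gamma$, it divides $i_j-i_1$. Hence $i_j=i_1$ and $\lambda_j\in K$. Equation $t=0$ now contradicts the hypothesis. ∎

## III. PMDS and Sector-Disk Codes with Local Regeneration

### A. A General Construction

Fix $b\in[r]$ and let $d=k+b-1$.

**Construction 1.** Choose $bn$ distinct locators $x_{j,u}\in K$, where $j\in[n]$ and $u\in[b]$. For $a\in[b]^n$, write $x_j=x_{j,a_j}$ and

$$\sigma_t(c)=\sum_{j=1}^n c_jx_j^t,\qquad L_a=\{c\in K^n:\ \sigma_0(c)=\dots=\sigma_{r-1}(c)=0\}.$$

Given $K$-linear maps $\Phi_a:L_a^\mu\to F^s$, the code is the stack of the codes $\mathcal C(L_a,\Phi_a)$.

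By the Vandermonde determinant, the following holds.

**(V)** A nonzero $c\in K^n$ of weight at most $m$ is not annihilated by all of $\sigma_0,\dots,\sigma_{m-1}$. If the locators are nonzero, the same is true of any $m$ consecutive $\sigma_t$.

In particular, $L_a$ is an $[n,k]$ MDS code.

**Lemma 4.** *If every $\Phi_a$ satisfies the condition of Lemma 2, then Construction 1 is a locally $d$-MSR PMDS (respectively, SD) code with $\ell=b^n$.*

*Proof.* By Lemma 2, the code is PMDS (SD) and each local code is the stack of the $\langle L_a\rangle_F$. For $v\in[n]$, bundle the rows $a$ that differ only in $a_v$. The columns of a bundle are $(1,x,\dots,x^{r-1})^\top$ for $n-1+b$ distinct $x$, so Lemma 1 applies. ∎

It remains to choose $\Phi_a$. We write words of $L_a^\mu$ as $(c^{(0)},\dots,c^{(\mu-1)})$ and identify $g_w$ with its only nonzero block.

### B. Two Global Parities

We use the checks of Blaum *et al.* [7]. As in [15], the case of two different groups reduces to comparing two lines in $K^2$.

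**Theorem 1.** *Let $s=2$ and $N=(r+1)(bn-r-1)+1$. There is a locally $d$-MSR PMDS code over $\mathbb F_q$ with $\ell=b^n$ whenever $q>\max\{bn,\mu N\}$. There is such an SD code whenever $q>\mu bn$.*

*Proof.* Take $F=K$, the locators $\gamma^0,\dots,\gamma^{bn-1}$, and

$$\Phi_a(c)=\sum_{i=0}^{\mu-1}\big(\sigma_r(c^{(i)}),\ \gamma^{iN}\sigma_{-1}(c^{(i)})\big)^\top .$$

A nontrivial combination of two $g_w$ from one group is a nonzero word of $L_a$ of weight at most $r+2$. By (V) it is not in the kernel of $\Phi_a$, so their two columns are independent.

Next let $g=g_w$ lie in group $i$, with support $S$ of size $r+1$. Put $f(z)=\prod_{j\in S}(z-x_j)$. Then

$$0=\sum_{j\in S}g_j\,f(x_j)/x_j=\sigma_r(g)+f(0)\,\sigma_{-1}(g),$$

and $\sigma_r(g)\neq0$ by (V). So $\Phi_a(g)$ is a nonzero multiple of $((-1)^r\gamma^{e-iN},1)^\top$, where $e$ is the sum of the exponents of the $x_j$, $j\in S$.

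Two sums $e,e'$ of $r+1$ distinct integers from $[0,bn-1]$ differ by at most $N-1$. For groups $i\ne i'$ we therefore have

$$0<|(e-iN)-(e'-i'N)|<\mu N\le q-1,$$

so the two columns are not proportional. Lemma 4 applies.

For SD codes, the two supports share $r$ positions. Then $|e-e'|\le bn-1$, and the same argument works with $N=bn$. ∎

### C. Any Number of Global Parities

The map in case (i) below is that of [10], [11], and the one in case (ii) gives the scalar codes of [4], [5].

**Theorem 2.** *There is a locally $d$-MSR PMDS code over $\mathbb F_{q^M}$ with $\ell=b^n$ in each of the following cases:*

*(i) $q\ge\max\{bn,\mu+1\}$ and $M\ge\min\{k,s\}$;*

*(ii) $q\ge bn$ and $M\ge\mu k$.*

*Proof.* (i) Let $m=\min\{k,s\}$, choose $\omega_0,\dots,\omega_{m-1}\in F$ linearly independent over $K$, and set

$$\phi=\sum_{t=0}^{m-1}\omega_t\,\sigma_{r+t},\qquad \Phi_a(c)=\sum_{i=0}^{\mu-1}\mathbf h_i\big(\phi(c^{(i)})\big).$$

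Among any $s$ of the $g_w$, at most $m$ lie in one group. A nontrivial $K$-combination of those is a nonzero word of $L_a$ of weight at most $r+m$. By (V), one of $\sigma_r,\dots,\sigma_{r+m-1}$ is nonzero on it, and hence so is $\phi$. Thus the chosen $\phi(g_w)$ within each group are independent over $K$. Apply Lemmas 3 and 4.

(ii) Take $\Phi_a=\mathbf h_0\circ\phi$ for any injective $K$-linear map $\phi:L_a^\mu\to F$, and apply Lemmas 3 and 4. ∎

**Remark 2.** Two intermediate results of [1] are not needed above, but each takes only a few lines here.

First, the $L_a$ may be replaced by any $[n,k]$ MDS codes whose stack has optimal repair, for one or several failures, and the rows by any PMDS codes with local codes $\langle L_a\rangle_F$. Expansion in a basis of $F$ over $K$ splits each local code into $M$ copies of that stack. This is [1, Theorem 3], by the argument given there.

Second, let $\phi(c)=\sum_v\alpha_vc_v$, where any $s(r+1)$ of the $\alpha_v\in F$ are independent over $K$. A combination of $s$ words $g_w$ has weight at most $s(r+1)$, so $\mathcal C(L,\mathbf h_0\circ\phi)$ is PMDS by Lemmas 2 and 3. This is [1, Theorem 4].

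## IV. PMDS Codes with Global Regeneration

### A. Construction by Translation

As in [1], we use the same local code in all rows and apply Ye–Barg repair to Moore matrices. The difference lies in the set of rows.

**Construction 2.** Let $b\in[s]$, $q\ge n-1$, and $M\ge\mu k+b-1$. Let $L\subseteq K^n$ be an $[n,k]$ MDS code, such as an extended Reed–Solomon code, and let $\mathcal L=L^\mu$. Choose $K$-subspaces $U,V\subseteq F$ of dimensions $\mu k$ and $b-1$ with $U\cap V=0$. Fix a $K$-linear bijection $\phi_0:\mathcal L\to U$, and put

$$A=\phi_0+\operatorname{Hom}_K(\mathcal L,V).$$

The code is the stack with row set $A\times[b]$ whose row $(\phi,u)$ is $\mathcal C(L,\mathbf h_0\circ\phi)$.

**Theorem 3.** *Construction 2 is a globally $(\mu k-s+b-1)$-MSR PMDS code over $\mathbb F_{q^M}$ with $\ell=b\,q^{\mu k(b-1)}$. In particular, for $b=s$ it is globally MSR.*

*Proof.* Let $\varepsilon_1=0$, and let $\varepsilon_2,\dots,\varepsilon_b$ be a basis of $V$. Fix a transversal $I$. Every $\phi\in A$ agrees with $\phi_0$ modulo $V$, so the elements

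$$\phi(g_w)\ \ (w\in I),\qquad \varepsilon_2,\dots,\varepsilon_b \tag{1}$$

are linearly independent over $K$. By Lemmas 2 and 3, every row is a PMDS code, and its restriction to $I$ has parity-check columns $\mathbf h_0(\phi(g_w))$.

Now fix $v\in I$. For $\phi\in A$ and $u\in[b]$, define

$$\phi^{u}(c)=\phi(c)+c_v\,\varepsilon_u .$$

For each $u$, the map $\phi\mapsto\phi^u$ is a translation of $A$. Hence the bundles $\{(\phi^u,u):u\in[b]\}$, $\phi\in A$, partition the rows.

Since $g_w$ is $0$ at $v$ for $w\neq v$, and $g_v$ is $1$ at $v$, we have

$$\phi^u(g_w)=\phi(g_w)\quad(w\ne v),\qquad \phi^u(g_v)=\phi(g_v)+\varepsilon_u. \tag{2}$$

So the parity-check matrices of a bundle agree outside column $v$. The $\mu k-1+b$ elements in (2) arise from (1) by adding $\phi(g_v)$ to each of $\varepsilon_2,\dots,\varepsilon_b$, so they are independent over $K$. By Lemma 3, any $s$ of their images under $\mathbf h_0$ are independent over $F$. Lemma 1, with $\nu=\mu k$ and $\rho=s$, finishes the proof. ∎

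### B. Construction by Shortening

Reducing the field size for global regeneration by means of linearized Reed–Solomon codes is left open in [1]. The next construction accepts any scalar PMDS code.

**Construction 3.** Let $B\ge1$, and let $\mathcal M$ be a scalar PMDS code with parameters $(\mu,Bn,r,s)$ and groups $W_i\times[B]$. For $a\in[B]^{\mu n}$, let $\mathcal C_a$ consist of the words of $\mathcal M$ supported on $\{(v,a_v):v\in[\mu n]\}$, read as words of length $\mu n$. The code is the stack of the $\mathcal C_a$.

**Theorem 4.** *Construction 3 is a PMDS code with parameters $(\mu,n,r,s)$ and $\ell=B^{\mu n}$. For each divisor $b$ of $B$, it is locally $(k+b-1)$-MSR if $b\le r$, and globally $(\mu k-s+b-1)$-MSR if $b\le s$.*

*Proof.* Fix a transversal $I$. Puncturing $\mathcal M$ at the positions $(w,a_w)$, $w\notin I$, leaves an MDS code with $s$ checks. Its parity-check columns $\mathbf p_{v,u}$ depend on $a$ only through the $a_w$ with $w\notin I$. Puncturing and shortening at disjoint positions commute, so $\mathcal C_a|_I$ is the MDS code with parity-check matrix $(\mathbf p_{v,a_v})_{v\in I}$.

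Similarly, let $\mathbf p'_{v,u}\in F^r$ be the parity-check columns of the $i$-th local code of $\mathcal M$. Then $\mathcal C_a|_{W_i}$ lies in the $[n,k]$ MDS code with parity-check matrix $(\mathbf p'_{v,a_v})_{v\in W_i}$. By Remark 1, it equals this code and $\mathcal C_a$ is PMDS.

Split $[B]$ into blocks of size $b$. For $v\in I$ or $v\in W_i$, bundle the rows that agree outside $v$ and have $a_v$ in the same block. In both cases the columns of a bundle sit at different positions of one MDS parity-check matrix, so Lemma 1 applies. ∎

**Corollary 1.** *For every prime power $q\ge\max\{sn,\mu+1\}$, there is a globally MSR PMDS code over $\mathbb F_{q^s}$ with $\ell=s^{\mu n}$. If $B=\operatorname{lcm}(r,s)$ and $q\ge\max\{Bn,\mu+1\}$, there is a PMDS code over $\mathbb F_{q^s}$ with $\ell=B^{\mu n}$ that is both locally and globally MSR.*

*Proof.* Apply Theorem 4 with $B=s$ or $B=\operatorname{lcm}(r,s)$. Theorem 2(i), with group size $Bn$ and $b=1$, supplies $\mathcal M$. ∎

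## V. Discussion and Comparison of Parameters

The table lists the existence results of [1] next to ours. In the first five rows, $b=d+1-k\le r$, and both sides have $\ell=b^n$.

| Result in [1] | Field in [1] | This work |
|---|---|---|
| Thm. 1, Cor. 2 ($s=2$) | $q>\max\{bn,\ \mu((r+1)(rn-r-1)+1)\}$ | Thm. 1: $bn$ replaces $rn$ |
| Thm. 2 (SD, $s=2$) | $q>\mu rn$ | Thm. 1: $q>\mu bn$ |
| Cor. 3 | $q\ge bn$, $M\ge\mu k$ | Thm. 2(ii): the same |
| Cor. 4 | $q\ge\max\{bn,\mu+1\}$, $M\ge k$ | Thm. 2(i): $M\ge\min\{k,s\}$ |
| Cor. 5 | size at least $bn(n\mu)^{s(r+1)-1}$ | Thm. 2(i): size at most $(n\mu)^{rs}$ |
| Cor. 6 (global) | $q\ge n-1$, $M=\mu(k+s-1)$ | Thm. 3: any $M\ge\mu k+s-1$ |

For the fifth row, take $M=s$ and let $q$ be the least power of two with $q\ge\max\{bn,\mu+1\}$. Then

$$q\le2\max\{bn,\mu\}\le bn\mu\le(n\mu)^r .$$

For the last row, the subpacketization in [1] is the number of $\mu$-tuples of independent $k$-tuples in a space of dimension $k+s-1$:

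$$\ell'=\prod_{t=0}^{k-1}\big(q^{k+s-1}-q^t\big)^\mu .$$

Ours is never larger. For $s=1$ it equals $1$. For $s\ge2$, each bracket is at least $q^s-1\ge\frac32q^{s-1}$, and $\mu k\ge s+1$. Therefore

$$\ell'\ge(3/2)^{s+1}q^{\mu k(s-1)}\ge s\,q^{\mu k(s-1)} .$$

As an example, let $(\mu,n,r,s)=(3,5,2,2)$. With $q=4$, [1] has field size $2^{24}$ and $\ell'>10^{21}$, while Theorem 3 has field size $2^{20}$ and $\ell=2^{19}$. Corollary 1 gives a code over $\mathbb F_{121}$ with $\ell=2^{15}$ that is also locally MSR. When $k$ is small compared with $n$, however, $s^{\mu n}$ can exceed $\ell'$, so Theorem 3 is needed to cover all parameters.

**Remark 3.** The second row index in Construction 2 also closes a gap in the arXiv version of [1]. The proof of [1, Theorem 7] places each row in some suitable set of $s$ rows, but repair requires a partition into such sets. There, the rows that agree outside one position form classes of size $q^{k+s-1}-q^{k-1}$, which need not be divisible by $s$. For $(\mu,n,r,s)=(3,3,1,3)$ and $q=2$, the size is $14$. Theorem 3 shows that the existence claim nevertheless holds over the same field, with subpacketization at most $\ell'$.

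## VI. Conclusion

We have derived the locally and globally regenerating PMDS codes of [1] from one repair lemma, one PMDS criterion, and the Vandermonde and (twisted) Moore determinants. For global regeneration, translating a linear map replaces the analysis of code locators under puncturing, and it improves the parameters as well. Shortening a scalar PMDS code gives both kinds of regeneration in one code.

We do not know the smallest subpacketization of a globally MSR PMDS code. In particular, it is not clear whether the value $s^{\mu k}$ of a single Ye–Barg code of length $\mu k$ can be attained for all puncturing patterns at once.
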